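\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\tC}{\widetilde C}
\newcommand{\tg}{\tilde g}
\newcommand{\grd}{\mathfrak g^r_d}
\newcommand{\step}[1]{\bigskip\noindent\textbf{#1}\par\smallskip}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Brill--Noether theorem for cyclic covers of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
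Schwarz proved that a general \'etale cyclic cover $\tC\to C$ of degree $n$ has no $\grd$ if the Brill--Noether number $\rho$ is less than $-r$. For every $n$ and $r$ we find the exact condition once the genus of $C$ is large. A $\grd$ with $\rho<0$ exists if and only if $1-\rho$ divides $n$, $d$ and $r+1$, and for $\rho\ge0$ the locus $W^r_d(\tC)$ has dimension $\rho$. The proof studies complete families of linear series on an elliptic curve whose ramification points move in cosets of a finite group. In every genus we also prove $\dim W^r_d(\tC)\le\max\{\rho,(\rho+r)/2\}$. This contains Schwarz's theorem and is sharp for even $n$ when $d=g(\tC)-1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

We work over $\C$. On a general curve of genus $g$ the locus $W^r_d$ is governed by the number
\[
\rho(g,r,d)=g-(r+1)(g-d+r).
\]
It is empty if this number is negative, and has this dimension if the number lies between $0$ and $g$, see \cite{KL}, \cite{GH}.

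Let $p:\tC\to C$ be a connected \'etale cyclic cover of degree $n\ge2$ of a curve of genus $g\ge2$, so that $\tC$ has genus $\tg=n(g-1)+1$. These covers have an irreducible moduli space (see \cite[\S2.1]{Sch}), and the word \emph{general} refers to it. Throughout, $r\ge1$ and $\rho=\rho(\tg,r,d)\le\tg$. Schwarz \cite{Sch} showed that a general $\tC$ has no $\grd$ if $\rho<-r$. This leaves open the existence question for $-r\le\rho<0$, as well as the dimension of $W^r_d(\tC)$. We settle both in large genus.

\begin{theorem}\label{main}
For all $n$ and $r$ there is a number $g_0(n,r)$ such that the following holds for a general cyclic cover with $g\ge g_0(n,r)$ and for every $d$.
\begin{enumerate}
\item[(a)] If $\rho\ge0$, then $\dim W^r_d(\tC)=\rho$.
\item[(b)] If $\rho<0$, then $\tC$ carries a $\grd$ if and only if
\begin{equation}\label{div}
1-\rho\quad\text{divides}\quad\gcd(n,\,d,\,r+1).
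\end{equation}
In that case $W^r_d(\tC)$ is finite.
\end{enumerate}
\end{theorem}

Under condition \eqref{div} a $\grd$ is obtained by pulling back a line bundle from the quotient of $\tC$ by the subgroup of order $1-\rho$. This works in every genus (Lemma \ref{exist}). The content of the theorem is that there are no other exceptions. Two consequences are immediate.

\begin{corollary}
If $g\ge g_0(n,r)$ and $\gcd(n,d,r+1)=1$, then a general $\tC$ carries a $\grd$ if and only if $\rho\ge0$.
\end{corollary}

\begin{corollary}\label{gon}
Let $g\ge g_0(n,1)$. A general $\tC$ has gonality $(\tg+1)/2$ if $g$ is even and $n\equiv2\pmod4$. Otherwise it has the maximal gonality $\lfloor(\tg+3)/2\rfloor$.
\end{corollary}

Some hypothesis on $g$ is necessary. For $n=g=3$, Lemma \ref{exist} gives a $\mathfrak g^2_6$ on the curve $\tC$ of genus $7$. It cannot be very ample, so $\tC$ has a $\mathfrak g^1_4$. Here $\rho=-1$ and \eqref{div} fails. Our second result holds in every genus.

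\begin{theorem}\label{all}
For all $n,g,r,d$, a general cyclic cover satisfies
\[
\dim W^r_d(\tC)\le\max\Bigl\{\rho,\ \frac{\rho+r}2\Bigr\},
\]
where a negative bound means that the locus is empty. If $n$ is even, $d=\tg-1$ and $\rho\ge-r$, then equality holds.
\end{theorem}

The emptiness part of Theorem \ref{all} is Schwarz's theorem. The case of equality shows that for even $n$ the number $g_0$ has to depend on $r$. We do not obtain an explicit value for $g_0$, and the full list of exceptions for $g<g_0(n,r)$ remains open.

The earlier results closest to ours concern double covers. Aprodu and Farkas \cite{AF} computed their gonality in every genus, and Corollary \ref{gon} agrees with their answer. Bud and Haburcak \cite[\S5]{BH} excluded certain series of odd degree with $\rho=-r$. Welters \cite{W} and Bertram \cite{Be} treated line bundles with canonical norm; see \cite{J} for recent work in that direction. The state of the problem for $n=2$ is surveyed in \cite{DL}.

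Like \cite{W}, \cite{AF} and \cite{Sch}, we degenerate to a cover which is nontrivial only over one elliptic component, and we use the cuspidal series of Eisenbud and Harris \cite{EH1}. The description of colliding ramification points by tableaux, and of their monodromy, goes back to \cite{EH4}, \cite{P1} and \cite{Sp}. Wronskians with cyclic symmetry on $\PP^1$ were studied in \cite{P2}. An essential input is a theorem of Liao and Rybnikov \cite{LR} on Bender--Knuth involutions. For Theorem \ref{all} we adapt the proofs of the Gieseker--Petri theorem in \cite{EH2}, \cite{W} and \cite{JP} from a chain to a cycle.

Section 2 collects the facts we need on positivity, Wronskians, Grassmannians and tableaux. Theorem \ref{main} is proved in Section 3 and Theorem \ref{all} in Section 4. The two proofs are independent.

\section{Preliminaries}

We write $a=r+1$ throughout.

\subsection{Positivity and existence}\label{pos}

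Let $X$ be a smooth curve of genus $\gamma$ and $q\in X$. Let $\mathcal L$ be the Poincar\'e bundle on $X\times\Pic^d(X)$ which is trivial along $q$, and let $\mathcal E$ be the direct image of $\mathcal L(kq)$ on $\Pic^d(X)$, for large $k$. Then $\mathcal E^\vee$ is ample \cite{FL}. We use three consequences, for $\gamma-d+r\ge0$.
\begin{enumerate}
\item[(P1)] $W^r_d(X)$ meets every closed subvariety of $\Pic^d(X)$ of dimension at least $a(\gamma-d+r)$, in codimension at most this number \cite{FL}.
\item[(P2)] If $\dim W^r_d(X)\ge a$, then $W^r_{d-1}(X)$ is nonempty of dimension at least $\dim W^r_d(X)-a$ \cite{FHL}.
\item[(P3)] If $\dim G^r_d(X)\ge s$, then for any $s$ points some $\grd$ is ramified at all of them.
\end{enumerate}
For (P3), note that the Pl\"ucker line bundle on the Grassmann bundle of $\mathcal E$ is ample. The value of the Wronskian at a point is a section of a numerically equivalent bundle on $G^r_d(X)$.

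\begin{lemma}\label{exist}
If $\rho<0$ and \eqref{div} holds, then every cyclic cover $\tC$ carries a $\grd$.
\end{lemma}

\begin{proof}
Put $m=1-\rho$. Let $\tC\to X$ be the quotient by the subgroup of order $m$, given by an $m$-torsion line bundle $\eta$ on $X$. Then $X$ has genus $\gamma=(\tg-1)/m+1$. Write $a=ma'$ and $d=md'$. The equation $\rho=1-m$ becomes
\[
\gamma=m\,a'(\gamma-d'+a'-1).
\]
By (P1) the $m$ translates of $W^{a'-1}_{d'}(X)$ by the powers of $\eta$ have a common point $M$. Its pullback has degree $d$ and $\sum_ih^0(M\otimes\eta^i)\ge a$ independent sections.
\end{proof}

\subsection{Wronskians on an elliptic curve}\label{wr}

Fix an elliptic curve $E=\C/\Lambda$ with coordinate $z$. Let $\ell=(M,V)\in G^r_e(E)$ have vanishing orders $o_0<\dots<o_r$ at $x$. The \emph{shape} of $\ell$ at $x$ is the partition $(o_r-r,\dots,o_1-1,o_0)$, and its size is the \emph{weight}. The \emph{reduced shape} is obtained by deleting the $o_0$ columns of height $a$. Shapes can only grow under specialization. Hence, in an irreducible family of pointed series, a member with the generic weight also has the generic shape. We use this without further comment.

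Trivialize $M$ locally and choose a basis $s_0,\dots,s_r$ of $V$. For a partition $\kappa=(\kappa_1,\dots,\kappa_a)$ put
\[
\Delta_\kappa=\det\bigl(s_j^{(i+\kappa_{a-i})}\bigr)_{0\le i,j\le r},
\]
so that $\Delta=\Delta_\emptyset$ is the Wronskian. Differentiation and a Pl\"ucker relation give
\begin{equation}\label{pl}
\Delta'=\Delta_1,\qquad \Delta''=\Delta_2+\Delta_{11},\qquad
\Delta_2\Delta_{11}=\Delta_1\Delta_{21}-\Delta\Delta_{22}.
\end{equation}
The divisor $W(\ell)$ of $\Delta$ has degree $ae$, and its multiplicities are the weights. The map $\ell\mapsto W(\ell)$ is finite. Indeed, $W(\ell)$ determines $M^a$, and for fixed $M$ the map is given by a base point free subsystem of the Pl\"ucker system.

The \emph{dual} $V^*$ is the span of the Wronskians of $r$ elements of $V$. Classically, it has dimension $a$ and Wronskian $\Delta^r$, and $V^{**}=\Delta^{r-1}V$. Its vanishing orders are $\sum_jo_j-o_i-\binom r2$. So the reduced shapes of $V$ and $V^*$ determine each other.

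Let $\ell_0$ have orders $o_i$ and shape $\lambda$ at $x$, and put $u=z-x$. Each series near $\ell_0$ has a unique basis
\[
s_i=u^{o_i}+\sum_{k\notin\{o_0,\dots,o_r\}}\xi_{ik}u^k .
\]
We call the $|\lambda|$ functions $\xi_{ik}$ with $k<o_i$ the \emph{normal coordinates} at $x$, and give $\xi_{ik}$ the degree $o_i-k$. They cut out the locus of shape $\lambda$. The normal coordinates at finitely many points have independent differentials once $e$ exceeds the sum of the numbers $o_r+1$ over these points, since the corresponding jets of a section of $M$ can then be prescribed freely.

\begin{lemma}\label{local}
Let $\kappa\subset\lambda$ with $j=|\lambda/\kappa|\in\{1,2\}$. Near $\ell_0$, the locus where the shape at $x$ contains $\kappa$ is cut out by all but $j$ of the normal coordinates. On it $\Delta$ is a unit times $u^{|\kappa|}P(u)$, with $P$ monic of degree $j$.
\begin{enumerate}
\item[(a)] If $\lambda/\kappa$ is a box or a domino, the coefficients of $P$ can be used in place of the $j$ remaining coordinates.
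\item[(b)] Let $j=2$. Let $\ell\to\ell_0$ in this locus, with $P$ having roots $\varepsilon y_1,\varepsilon y_2$, where $\varepsilon\to0$ and $(y_1,y_2)$ converges. Then the rescaled coordinates $\varepsilon^{k-o_i}\xi_{ik}$ stay bounded, and their limit values determine the limit of $\{s(\varepsilon u):s\in V\}$. For a domino these values are determined by $(y_1,y_2)$. Otherwise, up to nonzero constant factors, they are a solution of
\begin{equation}\label{two}
\xi+\xi'=y_1+y_2,\qquad \xi\xi'=(1-b^{-2})\,y_1y_2 ,
\end{equation}
for an integer $b\ge2$ depending only on $\lambda/\kappa$. For real $(y_1,y_2)\ne0$, the difference $\xi-\xi'$ is real and nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
The remaining coordinates are $\xi_{i,o_i-1}$ for each isolated box, $\xi_{i,o_i-1}$ and $\xi_{i,o_i-2}$ for a horizontal domino, and $\xi_{i,o_i-1}$ and $\xi_{i+1,o_i-1}$ for a vertical one. Up to terms of higher degree in them, the coefficients of $P$ are those obtained from the polynomials $u^{o_i}+\sum_{k<o_i}\xi_{ik}u^k$.

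The Wronskian of monomials $u^{k_i}$ is $\prod_{i<l}(k_l-k_i)\,u^{\sum k_i-\binom a2}$. For a box or a domino, the leading terms of the coefficients of $P$ are therefore nonzero multiples of the remaining coordinates. For two isolated boxes, belonging to $s_i$ and $s_l$, the same formula gives \eqref{two} with $b=|o_i-o_l|$.

In all cases the leading terms vanish together only at the origin, which gives the boundedness. The terms with $k>o_i$ disappear in the rescaled limit. Finally, $(\xi-\xi')^2=(y_1-y_2)^2+4b^{-2}y_1y_2$ is positive definite.
\end{proof}

\subsection{Grassmannians and tableaux}

\begin{lemma}\label{grass}
Let $S$ be an irreducible closed subvariety of the Grassmannian of $b$-dimensional subspaces of a vector space $U$. Suppose that some subspace of codimension at most $k$ contains no member of $S$. Then the members of some subvariety of $S$ of codimension less than $(k+1)b$ have a nonzero vector in common.
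\end{lemma}

\begin{proof}
Consider the variety of tuples $(V,f_1,\dots,f_k)$ with $V\in S$ and $f_i\in V^\perp$. Its image in $(U^\vee)^k$ is closed and not everything, so the projection is nowhere a submersion. Let $V$ be a smooth point of $S$, with tangent space $T\subset\Hom(V,U/V)$. It follows that the map $T\to(V^\vee)^k$ given by $f_1,\dots,f_k\in V^\perp$ is never surjective.

We claim that $\dim Ts<kb$ for some nonzero $s\in V$. Suppose not. Then every $T'\subset T$ of codimension at most $(k-1)b$ has $\dim T's\ge b$ for all $s\neq0$. As $\dim\PP V=b-1$, a general $f\in V^\perp$ vanishes on none of the spaces $T's$, so it maps $T'$ onto $V^\vee$. Choosing the $f_i$ one after another, we obtain a surjection $T\to(V^\vee)^k$, a contradiction.

So some irreducible variety of pairs $(V,[s])$ with $\dim Ts<kb$ dominates $S$. The differential of its projection to $\PP U$ has rank less than $kb+b$. A fibre of this projection gives the subvariety.
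\end{proof}

The Bender--Knuth involution $t_i$ exchanges the entries $i$ and $i+1$ of a standard tableau unless they are adjacent, in which case it does nothing.

\begin{theorem}[{\cite[Theorem B]{LR}}]\label{lr}
If $\lambda$ is neither a hook nor equal to its transpose, the $t_i$ generate the alternating or the symmetric group on the set $\Omega_\lambda$ of standard tableaux of shape $\lambda$.
\end{theorem}

Put $J=a+n+5$.

\begin{lemma}\label{tab}
Let $T_1,\dots,T_k$, with $k\le n$, be distinct standard tableaux of the same size. Suppose each has exactly $a$ rows, all of length at least $J$. Let $S_1,\dots,S_k$ be any standard tableaux of shape $(2^a)$. Then some product of the $t_i$ takes each $T_j$ to a tableau whose first $2a$ entries form $S_j$.
\end{lemma}

\begin{proof}
Each $S_j$ has at least $J-2\ge n+5$ extensions to the shape of $T_j$. So we can choose distinct targets, and it suffices to show that the group $\Gamma$ generated by the $t_i$ contains $\prod_\lambda\operatorname{Alt}(\Omega_\lambda)$. Here $\lambda$ runs over the distinct shapes which occur.

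By Theorem \ref{lr} the derived group of $\Gamma$ maps onto each of these simple factors. If it is not the whole product, then by Goursat's lemma its image in some two factors is the graph of an isomorphism. Since the sets have more than $6$ elements, this isomorphism is induced by a unique bijection $\Omega_\lambda\to\Omega_\kappa$. The bijection commutes with $\Gamma$, because $\Gamma$ normalizes the graph.

Apply it to the tableau which fills $\lambda$ row by row. Consecutive entries of a row remain adjacent in the image. In a standard tableau three consecutive entries cannot turn a corner, and the rows of $\lambda$ are longer than $a$. So each of the $a$ rows of $\lambda$ becomes a horizontal segment of $\kappa$. As $\kappa$ has $a$ nonempty rows, $\kappa=\lambda$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix a cyclic subgroup $G\subset E$ of order $n$. By a coset we mean a coset of $G$, and $[x]$ denotes the reduced divisor supported on $x+G$.

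\step{Step 1: Reduction to an estimate on $E$}

\begin{definition}
A \emph{family} is an irreducible closed subvariety $\Sigma\subset G^r_e(E)\times E^h$, together with an effective divisor $B$, such that
\[
W(\ell)=B+[z_1]+\dots+[z_h]\qquad\text{for all }(\ell,z_1,\dots,z_h)\in\Sigma .
\]
Its \emph{defect} is $c=h-\dim\Sigma$. We put $Q=\supp B+G$.
\end{definition}

Both projections of $\Sigma$ are finite. So $c\ge0$, and at most $c+k$ coordinates $z_j$ are constant on a subvariety of codimension $k$. A constant coordinate can be \emph{absorbed}, by adding $[z_j]$ to $B$ and lowering $h$. We freely renumber the coordinates and translate them by elements of $G$.

Call a subgroup $H\subset G$ \emph{admissible} if there is a divisor $A$ such that $B-aA$ is $H$-invariant and $|H|$ divides $e-\deg A$. Let $\nu_H$ be the number of cosets in $Q$ on which the reduced shapes of the general member of $\Sigma$ are not $H$-invariant. Let $\mu(m)$ be the minimum of $a_1^2+\dots+a_m^2$ over integers with sum $a$. If $b$ is the remainder of $a$ modulo $m$, then
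\begin{equation}\label{mu}
m\,\mu(m)=a^2+b(m-b).
\end{equation}

\begin{proposition}\label{key}
If $h$ is large in terms of $n$, $r$ and $\deg B$, then every family has an admissible subgroup $H$ with
\[
c\ge\mu(|H|)-1+\nu_H .
\]
\end{proposition}

This is proved in Steps 2--6. We first deduce the theorem. Put $h=g-1$, and let $U\subset E^h$ be the open set where the cosets $z_j+G$ are distinct. Let $Y_d\subset G^r_d(E)\times U$ be the locus of series which have $o_1\ge2$ at every point of these cosets.

\begin{lemma}\label{cusp}
Let $g$ be large and $\rho\le r$. Let $Y\subset Y_d$ be an irreducible subvariety dominating $U$, and suppose that $s=\dim Y-h$ exceeds $\rho$. Then $s=0$ and \eqref{div} holds.
\end{lemma}

\begin{proof}
A member of $Y$ has Wronskian divisor $R+r\sum[z_j]$, with $R$ effective and
\[
\deg R=ad-rnh=\rho+a^2-1 .
\]
Its dual vanishes on $(r-1)\sum[z_j]$. Removing this divisor from the dual gives a series $\ell$ with
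\[
e=rd-(r-1)nh,\qquad W(\ell)=rR+\textstyle\sum[z_j].
\]
By biduality, $\ell$ and the $z_j$ determine the original series.

Assume first that the general member of $Y$ has no base point outside $\sum[z_j]$. Suppose that its divisor $R$ meets $k'$ of the cosets $z_j+G$, and $k$ other cosets. Fixing $R$ imposes at most $k+k'$ conditions on $Y$ and makes $k'$ coordinates constant. Take the closure of a component of the resulting set of series $\ell$ through our general member, and absorb these coordinates. This gives a family of defect $c\le k-s$. Its divisor $B$ is $rR$ plus $k'$ cosets, so $\deg B$ is bounded.

Let $H$, of order $m$, be given by Proposition \ref{key}. On at least $k-\nu_H$ of the $k$ cosets the reduced shapes are $H$-invariant. The original series has no base points there, so $R$ is $H$-invariant on these cosets. Hence
\begin{equation}\label{count}
\rho+a^2-1=\deg R\ge m(k-\nu_H)\ge m\bigl(\mu(m)-1+s\bigr).
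\end{equation}
By \eqref{mu} this reads
\[
\rho\ge1-m+ms+b(m-b).
\]
Together with $s>\rho$ it forces $s=0$ and $b=0$. So $m$ divides both $a$ and $n$, and therefore $\rho\equiv1\pmod m$. As $1-m\le\rho<0$, we get $\rho=1-m$.

Now \eqref{count} is an equality, so all of $R$ is $H$-invariant, and so is $B$. The divisor $A$ in the definition of admissibility is then $H$-invariant, and $m$ divides $e$. Since $e\equiv-d\pmod m$, this proves \eqref{div}.

Finally, suppose that the general member has $j\ge1$ base points outside $\sum[z_j]$, counted with multiplicity. Removing them lowers $\rho$ by $aj$ and $s$ by at most $j$. The first case then gives $s\le j$ and $\rho-aj\ge1-a$. Thus $\rho\ge j\ge s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite{KL} and Lemma \ref{exist} it suffices to prove the following: if $W^r_d(\tC)$ is nonempty of dimension $s>\rho$ for the general cover, then $s=0$ and \eqref{div} holds. By (P2), a counterexample with $\rho\ge a$ yields one with $\rho$ lowered by $a$. So we may assume $\rho\le r$. By semicontinuity every cover has $\dim G^r_d(\tC)\ge s$.

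Let $(z_j)\in U$. Attach an elliptic tail to $E/G$ at the image of each $z_j$, and a copy of this tail to $E$ at each point of $z_j+G$. This gives an \'etale cyclic cover of curves of compact type, and it extends to any smoothing of the base curve.

Choose $s$ further points of $E$ and sections of the smoothing through them. By (P3) and \cite{EH3} there is a crude limit $\grd$ whose aspect on $E$ is ramified at these points. On an elliptic tail at most one independent section vanishes to order $\ge d-1$ at the node. So the aspect on $E$ has $o_1\ge2$ at every node.

Each series has finitely many ramification points and the $s$ points were arbitrary. Hence every fibre of $Y_d\to U$ has dimension at least $s$, and Lemma \ref{cusp} applies.
\end{proof}

\step{Step 2: A minimal counterexample}

A \emph{sequence} will mean a sequence of families with $h\to\infty$ and with $\deg B$ and $c$ bounded. Then $e\to\infty$ as well. Assertions about a sequence are meant for all but finitely many terms, and ``bounded'' means bounded along the sequence.

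Call a family \emph{bad} if it violates the conclusion of Proposition \ref{key}. The trivial subgroup is admissible, so a bad family has $c<a^2-1$. If the proposition fails, there is therefore a sequence of bad families. Among those with constant defect, choose one with the smallest defect $c$.

The \emph{stabilizer} of a family is the group of $\sigma\in G$ which preserve the moving part of its general member. It can only grow when we pass to a subvariety. Among the bad sequences of defect $c$, choose one with a constant stabilizer $H$ of largest order $m$. We call such a sequence \emph{minimal}.

\begin{lemma}\label{min}
Let $k$ be bounded. In a minimal sequence, for any points $x_1,\dots,x_k\notin Q$, not necessarily distinct, the locus
\[
\{z_1=x_1,\dots,z_k=x_k\}\subset\Sigma
\]
is nonempty of pure codimension $k$. On each component, no $z_j$ with $j>k$ and no $z_i-z_j$ with $k<i<j$ is constant. After absorbing $z_1,\dots,z_k$, any choice of components is again a minimal sequence, with stabilizer $H$.
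\end{lemma}

\begin{proof}
A component has codimension at most $k$. Suppose that $k'$ further coordinates are constant on it, and absorb all $k+k'$. The new defect is at most $c-k'$, so $k'\le c$. The admissible subgroups are unchanged. Each number $\nu$ drops by at most $k'$, because the generic weights, and hence the shapes, are unchanged on the cosets of $Q$ containing no constant coordinate. So the new family is bad.

By minimality $k'=0$, the codimension is $k$, and the stabilizer is $H$. A nonconstant coordinate maps onto $E$, so nonemptiness follows by induction on $k$. If $z_i-z_j$ were constant, fixing $z_i$ would contradict the case $k+1$.
\end{proof}

In particular, the general member of $\Sigma$ has $nh$ distinct simple ramification points outside $Q$. Its base divisor is thus supported on $Q$ and is constant. Removing it leaves the sequence minimal, so we may assume that all members of $\Sigma$ are $H$-invariant. Then $B$ is $H$-invariant, and $m$ divides $e$ because $M$ is $H$-invariant. So $H$ is admissible and $\nu_H=0$. Since $\Sigma$ is bad,
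\begin{equation}\label{bad}
c<\mu(m)-1 .
\end{equation}

\step{Step 3: Base points can be imposed}

\begin{lemma}\label{base}
In any sequence, every effective divisor of bounded degree lies in the base locus of some member of $\Sigma$.
\end{lemma}

\begin{proof}
Fixing $M$ raises the defect by at most $1$. If the lemma fails, Lemma \ref{grass} therefore gives a sequence in each of whose families $M$ is constant and all $V$ contain a fixed subspace $V_0\ne0$. Among such sequences choose one with $a_0=\dim V_0$ largest, and then with the smallest defect. Clearly $a_0<a$. By Lemma \ref{grass}, applied to the spaces $V/V_0$, every hyperplane of $H^0(M)$ containing $V_0$ contains a member of $\Sigma$.

The Wronskian divisor of $V_0$ has degree $a_0e\to\infty$. Its part on $Q$ is bounded, since the vanishing orders of the general $V$ are bounded there. So $V_0$ has a ramification point $y\notin Q$. Let $o<a_0$ be the smallest nonnegative integer which is not a vanishing order of $V_0$ at $y$. Then
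\[
V_0+H^0\bigl(M(-(o+1)y)\bigr)
\]
is a hyperplane. The members which it contains form a nonempty locus of codimension at most $a-a_0$.

These members do not have the vanishing order $o$ at $y$, so their weight there is at least $a-o\ge a-a_0+1$. On a component of the locus we can therefore absorb $a-a_0+1$ coordinates. This lowers the defect, a contradiction.
\end{proof}

\step{Step 4: Collisions detect the stabilizer}

\begin{lemma}\label{detect}
In a minimal sequence, for every $\sigma\in G\setminus H$ there are a member of $\Sigma$ and a point $y\notin Q$ of weight $2$ such that the shapes at $y$ and $y+\sigma$ differ.
\end{lemma}

\begin{proof}
Suppose not. At a simple ramification point $y$ put
\[
\alpha(y)=\frac{\Delta_{11}}{\Delta_1}(y),\qquad
\iota(y)=\alpha(y)-\frac r{2a}\,\frac{\Delta''}{\Delta'}(y).
\]
Multiplying $V$ by a unit $f$ adds $rf'/f$ to $\alpha$ and $2af'/f$ to $\Delta''/\Delta'$. So $\iota$ does not depend on the trivialization. For $y=z_j+\tau$ with $\tau\in G$ we obtain a rational function
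\[
\delta_y=\iota(y)-\iota(y+\sigma)
\]
on the normalization $\widehat\Sigma$ of $\Sigma$.

Locally choose $\psi$ with $\psi^a=\Delta(z)/\Delta(z+\sigma)$, which is a unit away from $Q$. The space $V^\sigma=\psi(z)V(z+\sigma)$ has the same Wronskian as $V$. Marking its invariants by $\sigma$, we have $\delta_y=\alpha(y)-\alpha^\sigma(y)$.

\emph{The functions $\delta_y$ come from one function on $E$.}
By \eqref{pl}, at a simple zero of $\Delta$ we have
\[
\alpha=\frac{\Delta_{21}}{\Delta_2}=\frac{\Delta''}{\Delta'}-\frac{\Delta_{21}}{\Delta_{11}},
\]
whenever the denominator in question is nonzero. Let exactly two moving points $y,y'$ collide outside $Q$. By assumption $V$ and $V^\sigma$ then both have shape $(2)$ or both have shape $(1,1)$. The first or the second formula shows that $\delta_y$ and $\delta_{y'}$ are regular and equal there.

Triple collisions outside $Q$ have codimension $2$ by Lemma \ref{min}. So $\delta_y$ is regular wherever $y\notin Q$, and $\delta_y=\delta_{y'}$ wherever $y=y'\notin Q$. The fibres of $y:\widehat\Sigma\to E$ are complete, so $\delta_y$ is constant on their connected components over $E\setminus Q$.

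Let $\Gamma_j$ be the curve in the Stein factorization of $z_j$. For $i\ne j$ the map $\widehat\Sigma\to\Gamma_i\times\Gamma_j$ is surjective, by Lemma \ref{min}. So every connected component of a fibre of $z_i$ meets every connected component of a fibre of $z_j$. It follows that $\delta_y=\phi(y)$ for a single rational function $\phi$ on $E$, regular outside $Q$.

\emph{The poles of $\phi$ are simple.}
Suppose that $\phi$ has a pole of order $k\ge2$ at $q\in Q$. Work near a member with $z_1=q$, and let $F$ be the monic polynomial whose roots are the moving points near $q$. The function
\[
\frac{\Delta_{11}-\Delta_{11}^\sigma}{\Delta}-\phi\,\frac{F'}F
\]
is single valued, and its first term always has at most double poles. For a general member the residues at the roots of $F$ cancel. So the function is holomorphic on a fixed disc, apart from a pole of order at most $k$ at $q$. By the maximum principle the same holds for the member with $z_1=q$. But there the second term has a pole of order $k+1$, a contradiction.

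\emph{Conclusion.}
Take a general member. At a simple ramification point $y$, the row of $r$-th derivatives of a basis of $V$ is a combination of the lower rows, with coefficient $\alpha(y)$ on the row of $(r-1)$-st derivatives. Hence every $w\in V^*$ satisfies
\begin{equation}\label{cuspeq}
w'(y)=\alpha(y)w(y).
\end{equation}
Put $f=\psi^r\exp\int\phi$, and for $w\in V^*$ put $\tilde w(z)=f(z)w(z+\sigma)$. Since $\alpha^\sigma(y)+\phi(y)=\alpha(y)$, the function $\tilde w$ also satisfies \eqref{cuspeq}.

Form the Wronskian of $\tilde w$ together with a basis of $V^*$, and divide it by $f$. The result is a meromorphic section of $M^{ra}\otimes\sigma^*M^r$, a bundle of degree $(a^2-1)e$. As $f'/f$ has only simple poles, all on $Q$, the section has poles only on $Q$, of order at most $a$. By \eqref{cuspeq} it vanishes to order at least $a$ at the $nh$ moving points. If it is nonzero, then
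\[
a\,nh\le(a^2-1)\,\frac{nh+\deg B}a+a|Q| ,
\]
which is false for large $h$.

So $f\cdot\sigma^*V^*=V^*$. By biduality $\sigma^*V$ is locally the product of $V$ with a function. Thus $\sigma$ preserves the moving part of $V$, that is, $\sigma\in H$. This is a contradiction.
\end{proof}

\step{Step 5: A collision of rectangular shape}

Fix $x\notin Q$. A \emph{chain} of length $k$ consists, after renumbering and translating the coordinates, of subvarieties
\[
\Sigma=\Sigma_0\supset\Sigma_1\supset\dots\supset\Sigma_k ,
\]
where $\Sigma_j$ is a component of $\Sigma_{j-1}\cap\{z_j=x\}$. All our chains have bounded length, so Lemma \ref{min} applies to each $\Sigma_j$. For $\tau\in G$ the general member of $\Sigma_j$ has weight $j$ at $x+\tau$. These shapes increase with $j$ and form a standard tableau $T_\tau$, which depends only on $\tau$ modulo $H$.

\begin{lemma}\label{moves}
\textup{(a)} If $(T_\tau)$ comes from a chain, then so does $(t_iT_\tau)$.

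\textup{(b)} If $\tau'-\tau\notin H$, then any chain can be extended by two steps so that $T_\tau\ne T_{\tau'}$.
\end{lemma}

\begin{proof}
Consider $\Sigma_{i-1}$ and a component $\Sigma_{i+1}$ of its locus $z_i=z_{i+1}=x$. Blow up the ideal $(z_i-x,z_{i+1}-x)$ and normalize. Let $F$ be the fibre over a general point of $\Sigma_{i+1}$. Near $F$ we can locally write
\[
(z_i-x,\ z_{i+1}-x)=\varepsilon\cdot(y_1,y_2),\qquad (y_1,y_2)\neq0 .
\]
The centre has codimension $2$, and the blow-up is finite over $\Sigma_{i-1}\times\PP^1$. So $F$ is purely one-dimensional and finite over $\PP^1$, and paths in $\PP^1$ lift to $F$. For each $\tau$, the rescaled coordinates of Lemma \ref{local}(b) at $x+\tau$ are bounded, and hence holomorphic, near $F$.

No component of the divisor $y_1=0$ is exceptional. So every point of $F$ with $y_1=0$ lies on the strict transform of a possible intermediate term $\Sigma_i$. Conversely, each such strict transform contains such a point. Suppose that the two new boxes at $x+\tau$ are not adjacent. By \eqref{two}, exactly one of $\xi,\xi'$ is nonzero at this point. The corresponding box is the one with entry $i+1$.

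(a) Move $(y_1,y_2)$ along a real half circle from $(0,1)$ to $(0,-1)$, and lift this path to $F$. The sum $\xi+\xi'$ changes sign while $\xi-\xi'$ does not. So at the end the other one of $\xi,\xi'$ is nonzero. This happens simultaneously for all $\tau$ with nonadjacent boxes, and a domino has only one filling. The endpoint thus gives a chain with tableaux $t_iT_\tau$.

(b) Let the chain end with $\Sigma_{i-1}$, and apply Lemma \ref{detect} to this family with $\sigma=\tau'-\tau$. After renumbering and translating, we get a component $D$ of $\{z_i=z_{i+1}\}$ whose general member has different shapes of weight $2$ at $z_i+\tau$ and $z_i+\tau'$. By Lemma \ref{min}, $z_i$ is not constant on $D$. So we may choose $\Sigma_{i+1}\subset D$.

If the shapes at $x+\tau$ and $x+\tau'$ differ on $\Sigma_{i-1}$ or on $\Sigma_{i+1}$, we are done. Otherwise consider a point of $F$ on the strict transform of $D$. There $(y_1,y_2)=(1,1)$. The two rescaled limit spaces have weight $2$ at $u=1$, so they have the two different shapes which occur on $D$. By Lemma \ref{local}(b) the boxes are not adjacent, and $\xi-\xi'$ has opposite signs for $\tau$ and $\tau'$. This persists along a real path to $(0,1)$, where it means that $T_\tau\ne T_{\tau'}$.
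\end{proof}

\begin{lemma}\label{rect}
There is a chain of length $2a$ in which every $T_\tau$ has shape $(2^a)$, and in which the last two entries form a horizontal domino for $\tau\in H$ and a vertical domino for $\tau\notin H$.
\end{lemma}

\begin{proof}
By Lemma \ref{moves}(b) there is a chain whose tableaux are distinct for distinct classes in $G/H$. By Lemma \ref{base}, its last term has members whose base divisor contains $J[x]$. Let $S$ be a component of this locus. Its codimension is at most $anJ$, so a bounded number of coordinates are constant on $S$ with value in $x+G$.

Extend the chain by these coordinates, always choosing a component which contains $S$. The new last term has the same generic weights on $x+G$ as $S$, and hence the same shapes. So all $a$ rows of each $T_\tau$ now have length at least $J$. Apply Lemmas \ref{tab} and \ref{moves}(a), and truncate the chain.
\end{proof}

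\step{Step 6: Descent}

Let $\ell$ be a member of $\Sigma$. Let $Q'\supset Q$ be a finite union of cosets outside which $\ell$ has only simple ramification, at the points of a set $Z$. Let $T$ be the subspace of the tangent space of $G^r_e(E)$ at $\ell$ on which the differentials of the normal coordinates at $Q'$ vanish. The velocities of the points of $Z$ define an $H$-equivariant map
\[
T\longrightarrow N_Z:=\C^Z/(\C^Z)^G .
\]
Let $\ob(\ell,Q')$ be the dimension of the $H$-invariant part of its cokernel. Write $\ob(\Sigma)$ for its value when $\ell$ is general and $Q'=Q$. We claim that
\begin{equation}\label{obpos}
\ob(\Sigma)>0 .
\end{equation}

Since $H$ is cyclic, its action lifts to $M$, and $H^0(M)$ consists of $e/m$ copies of the regular representation. Let $a_\chi$ be the multiplicities of the characters in $V$. The tangent space of $G^r_e(E)$ is an extension of $H^1(\mathcal O_E)$ by $\Hom(V,H^0(M)/V)$. So its invariant part has dimension $ae/m-\sum a_\chi^2+1$. The normal coordinates at $Q$ impose $\deg B/m$ independent conditions on this part. Hence
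\[
\dim T^H=\frac{nh}m-\sum a_\chi^2+1,\qquad \dim N_Z^H=\frac{nh}m-h .
\]
The kernel of $T^H\to N_Z^H$ contains the tangent space of $\Sigma$, of dimension $h-c$. So $\ob(\Sigma)\ge\mu(m)-1-c$, and \eqref{obpos} follows from \eqref{bad}.

\begin{lemma}\label{descent}
Consider a minimal sequence with $H$-invariant members. Then there is a bad family $\Sigma'$ with $h-2a$ coordinates, the same $B$ and $c$, and $H$-invariant members, whose general member has simple ramification outside $Q$, such that $\ob(\Sigma')>\ob(\Sigma)$.
\end{lemma}

\begin{proof}
Take the chain of Lemma \ref{rect}. We let its point of collision move. Put $\Pi_0=\Pi_1=\Sigma$, and for $j\ge2$ let $\Pi_j$ be a component of $\Pi_{j-1}\cap\{z_j=z_1\}$ containing $\Sigma_j$. For $j\ge1$ the general member of $\Pi_j$ has at $z_1+\tau$ the shape given by the first $j$ entries of $T_\tau$. Its other ramification outside $Q$ is simple.

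The members of $\Pi_{2a}$ have the form $\ell'+2[z_1]$. The series $\ell'$, with the coordinates $z_j$ for $j>2a$, form a family $\Sigma'$. It has the same $B$, the same admissible subgroups and the same shapes on $Q$ as $\Sigma$. We have $\Pi_{2a}\subset\Sigma'\times E$ and $\dim\Pi_{2a}\ge\dim\Sigma-2a+1$. So $\Sigma'$ has defect at most $c$ and is bad. By minimality the defect is $c$, and therefore
\begin{equation}\label{free}
\Pi_{2a}=\Sigma'\times E .
\end{equation}

\emph{Semicontinuity.}
Put $\ob_0=\ob(\Sigma)$. For $j\ge1$ let $\ob_j$ be the value at a general member of $\Pi_j$, with $Q'=Q\cup(z_1+G)$. Then $\ob_{2a}=\ob(\Sigma')$.

Let $k=1$, or let $k=2$ and $j=2a-2$. Take a general member $\ell$ of $\Pi_{j+k}$, with its space $T$ and set $Z$. Consider the locus of series which have the shapes of $\Sigma$ on $Q$, and whose shapes on $z_1+G$ contain those of $\Pi_j$. By Lemma \ref{local} it is smooth at $\ell$, and its tangent spaces $\widehat T$ form a vector bundle on $\Pi_j$ near $\ell$. The coefficients of the polynomials $P_\tau$ at the points $z_1+\tau$ are coordinates on $\widehat T/T$ at $\ell$. Together with the velocities of $Z$ they define a map
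\[
\widehat T\longrightarrow N_Z\oplus(\C^G/\C)^k .
\]

On $\Pi_j$ all the $P_\tau$ are equal, and at a general point they have distinct nonzero roots. There the cokernel of this map computes $\ob_j$. At $\ell$ the cokernel is $N_Z/\operatorname{im}T^+$, where $T^+\supset T$ consists of the vectors on which the variation of $P_\tau$ is independent of $\tau$. Hence
\begin{equation}\label{semi}
\ob_j\le\dim\bigl(N_Z/\operatorname{im}T^+\bigr)^H\le\ob_{j+k}.
\end{equation}
In particular $\ob(\Sigma')>0$, by \eqref{obpos}. It remains to show that the second inequality in \eqref{semi} is strict for $k=2$.

\emph{A new tangent vector.}
Let $\ell'=(M',V')$ be general in $\Sigma'$. Choose a nonzero $H$-invariant functional $\beta$ on $N_Z$ which vanishes on the image of $T$. It is an $H$-invariant vector $(\beta_y)_{y\in Z}$ with sum zero on each coset. Choose $y$ with $\beta_y\ne0$. By \eqref{free} we may take $\ell=\ell'+2[x]$, where $x$ is now a general point near $y$. We construct $v_x\in T^+$ with $\beta(v_x)\ne0$.

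Put $\epsilon_\tau=1$ for $\tau\in H$ and $\epsilon_\tau=0$ otherwise, and let
\[
c_\tau=-\Bigl(\tbinom a2+a\epsilon_\tau\Bigr)^{-1}.
\]
Trivialize $M'$ near each point $y+\tau$, and write $u=z-x-\tau$ there. Since $\deg M'$ is large, there is a linear map $D_x:V'\to H^0(M'(2[x]))$ with the following properties:
\begin{itemize}
\item $D_x$ is holomorphic in $x$ on a disc around $y$;
\item $D_xs$ vanishes on $(a+1)B$;
\item near $y+\tau$, the difference $D_xs-c_\tau u^{-1}s'$ is holomorphic and vanishes to order $a$ at $y+\tau$.
\end{itemize}
It defines a tangent vector at $\ell$ which preserves the shapes on $Q$.

Moving the base divisor $2[x]$ gives further tangent vectors. They preserve the shapes on $Q$, do not move $Z$, and add arbitrary multiples of $u^{-1}s$ and $u^{-2}s$ to the polar part at each $x+\tau$. Adding one of them to $D_x$, we obtain a vector $v_x$ whose polar part at $x+\tau$ is that of
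\[
s\longmapsto c_\tau\bigl(u^{-1}s'-\epsilon_\tau u^{-2}s\bigr)+b_\tau u^{-1}s ,
\]
with constants $b_\tau$ at our disposal.

If $\epsilon_\tau=1$, the sections vanishing at $u=0$ acquire no pole. If $\epsilon_\tau=0$, all poles are simple, and the sections vanishing twice acquire none. These are the tangency conditions for the horizontal and the vertical domino, so $v_x\in\widehat T$.

A variation $s\mapsto\varphi s'+\chi s$ changes $\log\Delta$ by
\begin{equation}\label{var}
\varphi\,\Delta'/\Delta+\tbinom a2\varphi'+a\chi .
\end{equation}
By the choice of $c_\tau$, and for suitable $b_\tau$, the polar part of this at $x+\tau$ is $u^{-2}$. So the variation of $P_\tau$ is $1$ for every $\tau$, and $v_x\in T^+$.

By \eqref{var} the point $y+\tau$ moves with velocity $c_\tau/(x-y)$. The velocities of the other points of $Z$ are holomorphic in $x$. Thus $\beta(v_x)$ is meromorphic in $x$, and its residue at $x=y$ is
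\[
\sum_{\tau\in G}c_\tau\beta_{y+\tau}
=\Bigl(\tbinom a2^{-1}-\tbinom{a+1}2^{-1}\Bigr)\,m\,\beta_y\ne0 .
\]
So $\beta(v_x)\ne0$ for general $x$.
\end{proof}

We can now finish. For each term of our minimal sequence, pass from $\Sigma$ to a family $\Sigma'$ as in Lemma \ref{descent}, and repeat this as long as such a family exists. The final families have a bounded number $h'$ of coordinates. Otherwise some of them would form a minimal sequence, and the lemma would apply once more.

So the number of repetitions tends to infinity, and with it the value of $\ob$ on the final families. But this value is at most $nh'$. This contradiction proves Proposition \ref{key}, and hence Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{all}}

\step{Step 1: A cycle of elliptic curves}

By semicontinuity it suffices to prove the bound for one cover over the completed field $\mathbb K$ of Puiseux series. Choose $C$ whose stable reduction is a cycle of $g-1$ elliptic curves, where on each of them the two points of attachment differ by a nontorsion point. Unwinding the cycle $n$ times gives an \'etale cyclic cover $\tC$, whose reduction is again such a cycle.

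The skeleton of $\tC$ is a circle (see \cite{BPR}). Its vertices correspond to the elliptic curves, and its edges to open annuli, on each of which we choose a coordinate $z$. Let $\res$ denote the coefficient of $dz/z$ on one fixed annulus.

\begin{lemma}\label{nil}
Let $L$ be a line bundle on $\tC$, and let $\kappa=\sum f_i\otimes f'_i$ be a nonzero element of the kernel of the Petri map
\[
H^0(L)\otimes H^0(K\otimes L^{-1})\to H^0(K).
\]
Then the endomorphism $\Phi(f)=\sum\res(f'_if)\,f_i$ of $H^0(L)$ is not nilpotent.
\end{lemma}

\begin{proof}
Each point of the skeleton gives norms on the sections of $L$ and of $K\otimes L^{-1}$. With the convention $|dz/z|=1$ they are unique up to reciprocal constants. So $\|\kappa\|$ is a well defined continuous function on the circle. On an annulus, trivialize $L$ and write
\[
\kappa=\sum\kappa_{ij}z^iw^j\,dw/w .
\]
Then $\|\kappa\|$ is the Gauss norm of this series, so $\log\|\kappa\|$ is convex and piecewise linear on each edge.

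We claim that $\|\kappa\|$ is constant. If not, its maximum is attained at a vertex where both outgoing slopes are $\le0$ and one is negative. Let $(E_0,x,y)$ be the corresponding elliptic curve. Sections reduce to meromorphic sections of line bundles $L_0$ and $L_0^{-1}(x+y)$ on $E_0$, regular away from $x$ and $y$. After multiplying one trivialization by a power of $z$, we may assume $\deg L_0=1$.

As $x-y$ is not torsion, there is at most one integer $k$ with $L_0\cong\mathcal O((k+1)x-ky)$. Let $\pi$ be the transposition $(k,k+1)$ of $\mathbb Z$ if $k$ exists, and the identity otherwise. By Riemann--Roch the two spaces of meromorphic sections have bases $(s_i)$ and $(t_i)$, indexed by $\mathbb Z$, whose orders at $(x,y)$ are $(i,-\pi(i))$ and $(-i,\pi(i))$ respectively.

Scale $\kappa$ to norm $1$ at the vertex, and expand its reduction in the tensors $s_i\otimes t_j$. The two outgoing slopes are
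\[
-\min(i-j)\qquad\text{and}\qquad-\min\bigl(\pi(j)-\pi(i)\bigr),
\]
the minima being taken over the terms which occur. So every term has $i>j$ and $\pi(i)<\pi(j)$. The only such term is $s_{k+1}\otimes t_k$. Its product is nonzero, which contradicts the assumption on $\kappa$. This proves the claim.

Now scale $\kappa$ to norm $1$, and scale $z$ so that $|z|=1$ is an interior circle of the fixed annulus. Since the norm is constant, $|\kappa_{ij}|=1$ is possible only for $i+j=0$. Therefore
\[
\tr\Phi^k=\sum\kappa_{i_1,-i_2}\kappa_{i_2,-i_3}\cdots\kappa_{i_k,-i_1}
\]
reduces to the finite sum $\sum_i\bar\kappa_{i,-i}^{\,k}$. The complex numbers $\bar\kappa_{i,-i}$ are not all zero, so neither are their power sums.
\end{proof}

\step{Step 2: The dimension count}

Let $\mathcal P$ be the variety of pairs $(L,[\kappa])$, where $\deg L=d$ and $\kappa$ is a nonzero tensor of rank at most $a$ in the kernel of the Petri map. It is closed in the bundle of lines in $\mathcal E\otimes\mathcal E'$, where $\mathcal E$ and $\mathcal E'$ are the bundles of Section \ref{pos} for $L$ and for $K\otimes L^{-1}$. Hence $\mathcal O(1)$ is ample on $\mathcal P$.

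The trace of $\Phi^k$ is obtained by applying $\res^{\otimes k}$ to
\[
\kappa(x_1,x_2)\,\kappa(x_2,x_3)\cdots\kappa(x_k,x_1)\in H^0(K)^{\otimes k}.
\]
So it is an algebraic section of $\mathcal O(k)$ on $\mathcal P$. Now $\Phi$ has rank at most $a$ and trace zero. By Lemma \ref{nil}, the $r$ sections $\tr\Phi^2,\dots,\tr\Phi^a$ have no common zero. Therefore $\dim\mathcal P\le r-1$.

Consider a component of $W^r_d(\tC)$ of dimension $s>\rho$. Its general point has $h^0=a$, and the kernel of the Petri map there has dimension at least $s-\rho$ \cite[Ch.~IV, \S\S3--4]{ACGH}. So
\[
s+(s-\rho)-1\le r-1 ,
\]
which is the asserted bound.

Finally let $n$ be even and $d=\tg-1$. Then $\tC$ is an \'etale double cover of a curve of genus $(\tg+1)/2$. By Bertram's theorem \cite{Be}, the line bundles in $W^r_d(\tC)$ with canonical norm form a nonempty locus of dimension at least
\[
\frac{\tg-1}2-\binom{r+1}2=\frac{\rho+r}2 ,
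\]
whenever this number is nonnegative. Together with \cite{KL} this gives equality. \qed

\end{document}
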